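\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{enumitem} \setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tW}{\widetilde W}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rad}{rad}
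\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{The Possible $a$-Numbers of Curves in Artin--Schreier Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y\to X$ be a $\ZZ/p\ZZ$-cover of curves over an algebraically closed field of characteristic $p$. Booher and Cais bounded the $a$-number of $Y$ in terms of the $a$-number of $X$ and the ramification breaks. We determine exactly which integers occur as the $a$-number of $Y$, for every $p$, every $a$-number of $X$, and every collection of breaks. In particular, we replace their lower bound by the optimal one, which grows with the $a$-number of $X$, and we show that their refined upper bound is always optimal. The possible values need not form an interval. The proof identifies the kernel of the Cartier operator with the radical of an invariant symmetric form, and constructs a cover for every admissible form.
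\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\pi:Y\to X$ be a Galois cover of smooth, projective, connected curves over $k$ with group $G=\ZZ/p\ZZ$. Suppose that $\pi$ has $r\ge0$ branch points, with ramification breaks $d_1,\dots,d_r$. These are positive integers prime to $p$. The genus and $p$-rank of $Y$ can be read off from those of $X$ using the formulas of Riemann--Hurwitz and Deuring--Shafarevich:
\[
2g_Y-2=p(2g_X-2)+(p-1)\sum_i(d_i+1),\qquad f_Y-1=p(f_X-1)+(p-1)r.
\]
This paper concerns the corresponding question for the \emph{$a$-number}. For a curve $C$, write $\ker V_C$ for the kernel of the Cartier operator on $H^0(C,\Omega^1_C)$, so that $a_C=\dim_k\ker V_C$. We say that $\pi$ has \emph{type} $(a;d_1,\dots,d_r)$, where $a=a_X$. The type determines $a_Y$ when $p=2$ and $a=0$, by Voloch \cite{Vol}, and when $X=\PP^1$ and every $d_i$ divides $p-1$, by Farnell and Pries \cite{FP}. In general it does not, and one asks which values of $a_Y$ a given type allows.

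To describe what is known we need some notation. For positive integers $d,n$ prime to $p$, let $h_d(n)\in\{1,\dots,p-1\}$ satisfy $n+d\,h_d(n)\equiv0\pmod p$. Writing $x^+=\max\{x,0\}$, put
\begin{equation}\label{eq:ell}
\ell_d(n):=\min\Big\{h_d(n),\ p-1-\Big\lfloor \frac{pn}{d}\Big\rfloor\Big\}^+ .
\end{equation}
This vanishes for $n\ge d$. These integers are the terms in Pries's formula for the $a$-number of $y^p-y=x^d$; see \cite{Pri} and \cite[Remark 2.1]{FP}. Let $\ell_1\ge\dots\ge\ell_m$ be the nonzero $\ell_{d_i}(n)$, listed with multiplicity as $i$ and $n$ vary, and let $\ell_s=0$ for $s>m$. Define
\[
U:=\sum_s\ell_s,\qquad L:=\sum_s\min\{\ell_s,p-\ell_s\},\qquad \kappa:=\#\{s:\ell_s\ge p/2\}.
\]
The main theorem of Booher and Cais \cite[Theorem 1.1]{BC}, in its refined form \cite[Theorem 6.26]{BC}, says that
\begin{equation}\label{eq:BC}
L\le a_Y\le pa_X+U;
\end{equation}
we translate their formulas into this notation in Lemma~\ref{lem:compare}. They show that the upper bound is attained when $X=\PP^1$ and $r=1$. Following partial results in \cite{AM} and \cite{Shi}, Cais and Ulmer \cite{CU2} proved that for $r\ge1$ the lower bound is attained over every ordinary curve $X$. Less is known when $a_X>0$. For unramified covers and odd $p$, Cais and Ulmer \cite{CU1} found that $a_Y$ is even if it is less than $p$, provided that the local-local part of $J_X[p]$ is superspecial. For $p=2$, Booher, Groen, and Kramer-Miller \cite{BGK} bound the Ekedahl--Oort type of $Y$, and classify the $k[V]$-modules $H^0(Y,\Omega^1_Y)$ for one-point covers of a supersingular elliptic curve.

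We answer the question for all types. For $j\ge0$, put
\begin{equation}\label{eq:Lj}
L_j:=\sum_{s\le j}(p-\ell_s)+\sum_{s>j}\ell_s+2\Big\lceil\frac{(a-j)^+}{2}\Big\rceil .
\end{equation}

\begin{thm}\label{thm:main}
Fix integers $a,r\ge0$ and positive integers $d_1,\dots,d_r$ prime to $p$. Let $\cA$ be the set of values of $a_Y$ for covers of type $(a;d_1,\dots,d_r)$ over $k$.
\begin{enumerate}
\item If $p$ is odd, then
\[
\cA=\{n\in\ZZ\ :\ L_j\le n\le pa+U\text{ and }n\equiv L_j\!\!\pmod 2\text{ for some }j\ge0\}.
\]
\item If $p=2$ and $r>0$, then $\cA=\{n\in\ZZ:\max\{a,U\}\le n\le 2a+U\}$.
\item If $p=2$ and $r=0$, then $\cA=\{n\in2\ZZ:a\le n\le2a\}$.
\end{enumerate}
Moreover, for every $g\ge p(a+m+2)^2$, each element of $\cA$ occurs for a cover with $g_X=g$.
\end{thm}

Only the indices $j$ with $|j-\kappa|\le1$ are needed in (i); see \S\ref{sec:explicit}. The extreme elements of $\cA$ give the optimal form of \eqref{eq:BC}.

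\begin{cor}\label{cor:bounds}
Every $\ZZ/p\ZZ$-cover satisfies
\[
L+(a_X-\kappa)^++\epsilon\ \le\ a_Y\ \le\ pa_X+U,
\]
and both bounds are attained for every type. Here $\epsilon=1$ if $a_X-\kappa$ is positive and odd and, in addition, either $p>2$ and no $\ell_s$ equals $(p-1)/2$, or $p=2$ and $r=0$. Otherwise $\epsilon=0$.
\end{cor}

Thus the lower bound in \eqref{eq:BC} is optimal exactly when $a_X\le\kappa$. We also obtain a converse to the $a$-number formulas of \cite{Vol,FP,BC}.

\begin{cor}\label{cor:formula}
For odd $p$, the type determines $a_Y$ if and only if $a=0$ and, for each $i$, either $d_i\mid p-1$ or $(p,d_i)=(3,5)$. For $p=2$, it does so if and only if $a=0$ or $(a,r)=(1,0)$.
\end{cor}

\begin{remark}
Theorem~\ref{thm:main} gives new restrictions even for ordinary $X$. If $p=11$ and there is one branch point, with break $3$, then $\cA=\{7,9,10\}$. This and other examples are in \S\ref{sec:examples}.
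\end{remark}

\begin{remark}
The restrictions on $a_Y$ hold over any perfect field, by extension of scalars, if one counts geometric branch points. The existence statement prescribes the genus and $a$-number of $X$, but not $X$ itself. We have not tried to optimize the bound on the genus. Some bound is necessary; see Example~\ref{ex:small}.
\end{remark}

\subsection{Outline of the Proof}

We will classify $\ker V_Y$ as a module over $R=k[G]$. Fix a generator $\tau$ of $G$. Put $N=\tau-\tau^{-1}$ if $p$ is odd, and $N=\tau-1$ if $p=2$. Then $R=k[N]/(N^p)$, and $N^{p-1}$ is the trace element $\Tr=\sum_{g\in G}g$. Given a type, set $c_s=0$ for $1\le s\le a$ and $c_{a+s}=p-\ell_s$ for $1\le s\le m$. Let $I$ be the free $R$-module on $e_1,\dots,e_{a+m}$, and put
\[
M:=\bigoplus_s N^{c_s}Re_s\subset I,\qquad\text{so that}\quad\dim_kM=pa+U.
\]

\begin{defn}\label{defn:adm}
A $G$-invariant symmetric $k$-bilinear form $b$ on $I$ is \emph{admissible} if $b(\Tr e_s,e_t)=0$ for all $s,t\le a$. When $p=2$ and $r=0$, we also require that $b(e_s,\tau e_s)=0$ for all $s$.
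\end{defn}

Write $\rad(b|_M)=\{v\in M:b(v,M)=0\}$.

\begin{thm}\label{thm:structure}
Fix a type.
\begin{enumerate}
\item For every cover of this type, there is an admissible form $b$ such that $\ker V_Y\simeq\rad(b|_M)$ as $R$-modules.
\item For every admissible form $b$ and every $g\ge p(a+m+2)^2$, there is a cover of this type with $g_X=g$ and $\ker V_Y\simeq\rad(b|_M)$.
\end{enumerate}
\end{thm}

In \S\ref{sec:residues} we express $\ker V_Y$ as the intersection of two maximal isotropic subspaces of a space of exact Laurent differentials. One consists of the global differentials and the other of the regular ones. The pairing is Raynaud's \cite[\S4]{Ray}, and the use of isotropic subspaces follows Mumford's treatment of theta characteristics \cite{Mum}. The main local step, in \S\ref{sec:local}, is an equivariant normal form for the regular exact differentials at a ramified point. Part (i) is deduced from it in \S\ref{sec:radical}.

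We prove (ii) in \S\ref{sec:covers}, starting from a disconnected curve whose Cartier kernel is $M$. We join its components at many points and deform the result. The effect on the kernel is recorded by a symmetric form, and with enough deformation parameters Hensel's lemma lets us prescribe that form exactly. The deformations are formal versions of plumbing and Schiffer variation \cite{Wol,HS}, and our formula for the deformed differentials has complex analytic counterparts in \cite{Fay,HN}. Formal patching was used earlier to produce minimal $a$-numbers in \cite{AM}. Finally, in \S\ref{sec:bounds} we find the possible ranks of $b|_M$.

\section{Exact Differentials and Residues}\label{sec:residues}

We will work with $R$-modules of infinite dimension. As $R$ is a self-injective local Artinian ring, free modules are injective and their direct summands are free. In a free module the kernel of $N^i$ is the image of $N^{p-i}$. In particular, every invariant element of a free module is a trace.

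\begin{lem}\label{lem:socle}
Let $F\to F'$ be a map of $R$-modules with $F$ free. If it is injective (respectively bijective) on $G$-invariants, then it is injective (respectively bijective).
\end{lem}

\begin{proof}
Since $N$ is nilpotent, a module without nonzero invariants is zero. Apply this first to the kernel, and then to a complement of the image, which exists because $F$ is injective.
\end{proof}

Let $C$ be a smooth projective curve, possibly disconnected. For $P\in C$ let $K_P=k\ls u$ be the completed local field. Put $\cH_P=\dd K_P$, with the $u$-adic topology. This is the kernel of the Cartier operator on $K_P\,\dd u$, and consists of the Laurent series $\sum_{p\nmid n}a_nu^n\,\dd u/u$. Let $\Lambda_P\subset\cH_P$ be the subspace of regular differentials. Define $\pr{\dd f}{\omega}_P=\Res_P(f\omega)$, that is,
\[
\Big\langle\sum a_nu^n\frac{\dd u}{u},\sum a'_nu^n\frac{\dd u}{u}\Big\rangle_P=\sum_{p\nmid n}\frac{a_na'_{-n}}{n}.
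\]
For a finite set $T\subset C$, let $\cH_T$, $\Lambda_T$, and $\pr{\cdot}{\cdot}_T$ be the sums over $P\in T$. We omit the subscript when it is clear. The formula shows that the pairing is alternating and nondegenerate, that $\Lambda^\perp=\Lambda$, and that every linear functional with open kernel has the form $\pr{\theta}{\cdot}$. Consequently every open subspace is equal to its double orthogonal.

\begin{lem}\label{lem:lagr}
Suppose that $T$ meets every component of $C$, and regard $W=\dd\,\cO(C-T)$ as a subspace of $\cH_T$. Then
\[
W^\perp=W,\qquad W\cap\Lambda=\ker V_C,\qquad W+\Lambda=(\ker V_C)^\perp .
\]
\end{lem}

\begin{proof}
As $C-T$ is affine, $W$ is the kernel of the Cartier operator on $\Omega^1(C-T)$. This gives the second equality. The residue theorem gives $W\subset W^\perp$. If $\omega\in W^\perp$, then $\sum_{P\in T}\Res_P(f\omega)=0$ for all $f\in\cO(C-T)$. By Serre duality, $\omega$ is the expansion of an element of $\Omega^1(C-T)$. That element is killed by the Cartier operator, since its expansions are, so $\omega\in W$. Finally, $W+\Lambda$ is open and its orthogonal is $W\cap\Lambda$.
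\end{proof}

Now let $\pi:Y\to X$ be a $G$-cover. Let $A$ be either a completed local field of $X$, or the coordinate ring of an affine open subset over which $\pi$ is \'etale. Over $A$ the cover is $B=A[y]/(y^p-y-f)$, with $\tau y=y+1$. Put $z=y^p=y+f$. Then $B=\bigoplus_{i<p}z^iA$ and $\dd z=0$, so
\begin{equation}\label{eq:free}
\dd B=\bigoplus_{i=0}^{p-1}z^i\,\dd A .
\end{equation}
Since $\tau z=z+1$, \emph{this is a free $R$-module with invariants $\dd A$}. In particular, if $S\subset X$ is finite and $T=\pi^{-1}(S)$, then $\cH_T$ is free and $\cH_T^G=\cH_S$. The pairing on $\cH_T$ is $G$-invariant, and the compatibility of residues with traces gives
\begin{equation}\label{eq:trace}
\pr\eta\omega_T=\pr{\eta}{\Tr\omega}_S\qquad(\eta\in\cH_S,\ \omega\in\cH_T).
\end{equation}

\section{Local Calculations}\label{sec:local}

\begin{defn}
Let $T$ be a finite $G$-stable set of points on a curve with $G$-action. A \emph{frame} is a decomposition $\cH_T=\cP\oplus\cQ$ into free isotropic submodules such that, with $M_T=\cP\cap\Lambda_T$,
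\begin{equation}\label{eq:frame}
\Lambda_T=M_T\oplus(\cQ\cap M_T^\perp).
\end{equation}
\end{defn}

The direct sum of frames on disjoint sets is again a frame.

\subsection{Ramified Points}\label{sec:ram}

Let $P$ be a ramified point with break $d$, lying over $Q$. The local extension is given by $y^p-y=f$ and $\tau y=y+1$, where $f$ has a pole of order $d$. Since $p\nmid d$, we have $f=x^d$ with $1/x$ a uniformizer of $K_Q$. We may therefore identify $K_P$ with the local field at infinity of the curve
\[
C_d:\quad y^p-y=x^d .
\]
Put $\cP=\dd\,k[x,y]\subset\cH_P$. It is free by \eqref{eq:free}, and $\cP^\perp=\cP$ by Lemma~\ref{lem:lagr}. Write $\vartheta=\dd x/x$ and $\ell(n)=\ell_d(n)$. Throughout this subsection $n$ is a positive integer prime to $p$.

\begin{prop}\label{prop:frame}
There is a frame $\cH_P=\cP\oplus\cQ$ with $\cQ^G=\Lambda_Q$. There are elements $e_n\in\cP$, for those $n$ with $\ell(n)>0$, that form a basis of a free submodule and satisfy
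\[
\Tr e_n\in k^\times x^n\vartheta,\qquad M_P=\bigoplus_nN^{p-\ell(n)}Re_n .
\]
If $p=2$, we may take $\cQ=\Lambda_Q\oplus z\Lambda_Q$.
\end{prop}

\begin{proof}
We first construct some differentials. Every differential is uniquely $\sum_{i<p}\omega_iy^i$ with $\omega_i\in K_Q\vartheta$. The operator $N$ lowers a positive degree in $y$ by one, and multiplies the leading coefficient by a nonzero constant. We have $\ord_Px=-p$, $\ord_Py=-d$, and $\dd y=-d\cdot x^d\vartheta$. Hence
\begin{equation}\label{eq:ord}
\ord_P(x^{\pm n}y^j\vartheta)=(p-1-j)d\mp pn-1 .
\end{equation}
Expanding $y^j=(z-x^d)^j$ shows that $x^{\pm n}y^j\vartheta$ is exact if none of the integers $\pm n+id$, for $0\le i\le j$, is divisible by $p$.

Suppose that $\ell(n)>0$. By \eqref{eq:ell} we have $\ell(n)-1<h_d(n)$ and $(p-\ell(n))d>pn$. Thus $x^ny^{\ell(n)-1}\vartheta$ lies in $\cP\cap\Lambda$. It is killed by $N^{\ell(n)}$, so it equals $N^{p-\ell(n)}e_n$ for some $e_n\in\cP$, and $\Tr e_n\in k^\times x^n\vartheta$. By Lemma~\ref{lem:socle}, the $e_n$ are independent over $R$. Put
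\[
M'=\bigoplus_nN^{p-\ell(n)}Re_n\subset\cP\cap\Lambda,\qquad \dim M'=\sum_n\ell(n).
\]

Next, for every $n$ there is an element $e_{-n}\in\cH_P$ with
\begin{equation}\label{eq:eminus}
N^{\ell(n)}e_{-n}\in\Lambda,\qquad \Tr e_{-n}\in k^\times x^{-n}\vartheta .
\end{equation}
As $\cH_P$ is free, it suffices to find an element of $\Lambda$ of degree $j=p-1-\ell(n)$ in $y$, with leading coefficient in $k^\times x^{-n}\vartheta$. If $\ell(n)=h_d(n)$, take $x^{-n}y^j\vartheta$. It is regular by \eqref{eq:ord}, and it is exact because the least $i\ge0$ with $p\mid -n+id$ is $p-h_d(n)>j$. If $\ell(n)\ne h_d(n)$, then $j\le pn/d$ by \eqref{eq:ell}. The function $x^{-n}y^j$ is then regular, and we take its differential.

Let $\cT$ be the space of series $\sum_{n>pd}a_nx^{-n}\vartheta$. By \eqref{eq:ord}, the open free submodule $\bigoplus_{i<p}z^i\cT$ is contained in $\Lambda$. Put
\[
\cQ'=\bigoplus_{n<pd}Re_{-n}\ \oplus\ \bigoplus_{i<p}z^i\cT .
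\]
Lemma~\ref{lem:socle} shows that this sum is direct and that $\cH_P=\cP\oplus\cQ'$. Also $(\cQ')^G=\Lambda_Q$. Since $\cP$ is isotropic, the pairing embeds it in the dual of $\cQ'$. Therefore $\cQ'\cap M'^\perp$ has codimension $\dim M'$ in $\cQ'$, and
\begin{equation}\label{eq:bidual}
\cP\cap(\cQ'\cap M'^\perp)^\perp=M'.
\end{equation}
The subspace $\cQ'\cap\Lambda$ is contained in $\cQ'\cap M'^\perp$, and has codimension at most $\sum\ell(n)$ in $\cQ'$ by \eqref{eq:eminus}. So these two subspaces are equal. Now let $v+w\in\Lambda$, with $v\in\cP$ and $w\in\cQ'$. Then $w\in M'^\perp$, so $w\in\Lambda$. Hence $v\in\Lambda$, and \eqref{eq:bidual} gives $v\in M'$. We conclude that
\begin{equation}\label{eq:almost}
M_P=M',\qquad \Lambda=M'\oplus(\cQ'\cap M'^\perp).
\end{equation}

It remains to make $\cQ'$ isotropic. Suppose that $p$ is odd. For $w\in\cQ'$, the functional that vanishes on $\cP$ and equals $\pr w\cdot$ on $\cQ'$ has open kernel. It is thus $\pr{\theta w}{\cdot}$ for a unique $\theta w\in\cP^\perp=\cP$. By uniqueness, $\theta:\cQ'\to\cP$ is $R$-linear. The module $\cQ=\{w-\frac12\theta w:w\in\cQ'\}$ is a free complement to $\cP$, and
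\[
\pr{w-\tfrac12\theta w}{w'-\tfrac12\theta w'}=\pr w{w'}-\tfrac12\pr w{w'}+\tfrac12\pr{w'}w=0 .
\]
By \eqref{eq:trace}, $\theta$ vanishes on $(\cQ')^G=\Lambda_Q$, so $\cQ^G=\Lambda_Q$. The subspace $\cQ'\cap M'^\perp\subset\Lambda$ is isotropic, so $\theta$ maps it into $M'$ by \eqref{eq:bidual}. Hence \eqref{eq:almost} remains true with $\cQ$ in place of $\cQ'$.

Suppose that $p=2$. Then $\ell(n)=1$ for $2n<d$ and $\ell(n)=0$ otherwise. By \eqref{eq:ord}, the choice $e_{-n}=zx^{-n}\vartheta$ satisfies \eqref{eq:eminus}. It gives $\cQ'=\Lambda_Q\oplus z\Lambda_Q$. This is already isotropic, because $\pr{z^i\eta}{z^j\eta'}_P=\pr{\eta}{\Tr(z^{i+j})\eta'}_Q$ and the traces of $1,z,z^2$ are constants.
\end{proof}

\subsection{Unramified Points}\label{sec:unram}

We need two frames for split covers. For $G\times\PP^1$ and $T=G\times\{\infty\}$, take $\cP=R\otimes\dd\,k[x]$ and $\cQ=\Lambda_T$, so that $M_T=0$. After a choice of uniformizer, this gives a frame on the fibre over any unbranched point $Q$ of any cover, with $\cQ^G=\Lambda_Q$.

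Let $E$ be a supersingular elliptic curve. Its invariant differential $\omega_E$ is exact, so it equals $\dd t$ for a uniformizer $t$ at the origin. Put
\[
\cP_E=\dd\,\cO(E-0),\qquad \cQ_E=k\,\dd(t^{-1})\oplus\{\omega\in\Lambda_0:\ord_0\omega>0\}.
\]
Both are isotropic, and $\cQ_E\cap\omega_E^\perp$ is the second summand of $\cQ_E$. An element of $\cP_E\cap\cQ_E$ is orthogonal to $\omega_E$, so it is a regular differential on $E$ with a zero, and vanishes. By Lemma~\ref{lem:lagr}, $\cP_E+\cQ_E$ contains the hyperplane $\omega_E^\perp$. It also contains $\dd(t^{-1})$, so it is all of $\cH_0$. Tensoring with $R$ gives a frame for $G\times E$ on $T=G\times\{0\}$, with $M_T=R\,\omega_E$.

\subsection{Characteristic Two}

When $p=2$ we will use an additional quadratic form. Let $Y\to X$ be a $G$-cover, possibly split. For $Q\in X$ and $\omega\in\cH_{\pi^{-1}(Q)}$, choose $t\in K_Q$ with $\dd t\ne0$ and set
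\[
\nu_Q(\omega)=\Res_Q\big(\Nm(\omega/\dd t)\,t\,\dd t\big).
\]
Since $\omega$ is exact, $\omega/\dd t$ is a square. Any other choice of $t$ has the form $f^2t+g^2$, and changes the differential in parentheses by $\Nm(\omega/\dd t)(g/f)^2\dd t$, which is exact. So $\nu_Q$ is independent of $t$. For $T=\pi^{-1}(S)$ put $\nu_T=\sum_{Q\in S}\nu_Q$.

\begin{lem}\label{lem:nu}
Let $p=2$.
\begin{enumerate}
\item $\nu_T(\omega+\omega')=\nu_T(\omega)+\nu_T(\omega')+\pr{\omega}{\tau\omega'}_T$.
\item $\nu_T$ vanishes on global exact differentials that are regular outside $T$.
\item If $P$ is unramified over $Q$, then $\nu_Q(\omega)=\pr\omega{\tau\omega}_P$. In particular, $\nu_Q$ vanishes on $\mathcal D\oplus\tau\mathcal D$ for every isotropic $\mathcal D\subset\cH_P$.
\item In the setting of \S\ref{sec:ram}, $\nu_Q(\omega)=\pr{\dd(x^d)}{\omega}_P^2$ for $\omega\in\Lambda_Q\oplus z\Lambda_Q$.
\end{enumerate}
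\end{lem}

\begin{proof}
The function $t\,\omega/\dd t$ is a primitive of $\omega$, which gives (i) and (iii). For (ii), choose a global $t$ and apply the residue theorem. The points outside $S$ contribute nothing, as both $\omega$ and a suitable primitive are regular there, provided they are unbranched; we use (ii) only when $T$ contains all ramified points, and make this part of its hypothesis. For (iv), take $t=1/x$ and write $\omega=(s_0+zs_1)\dd t$ with $s_i\in k\ps{t^2}$. Then $\Nm(\omega/\dd t)=s_0^2+s_0s_1+t^{-2d}s_1^2$. So $\nu_Q(\omega)$ is the square of $\Res_Q(t^{-d}s_1\dd t)$, and we conclude by \eqref{eq:trace}.
\end{proof}

\section{The Kernel as a Radical}\label{sec:radical}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(i)]
Let $S$ consist of the branch points and one further point of $X$, and let $T=\pi^{-1}(S)$. Proposition~\ref{prop:frame} and the first frame of \S\ref{sec:unram} give a frame $\cH=\cP\oplus\cQ$ on $T$ with $\cQ^G=\Lambda_S$. After renumbering, they also give a free submodule $I_0\subset\cP$ with basis $e_{a+1},\dots,e_{a+m}$ such that $M_T=\bigoplus_{s>a}N^{c_s}Re_s$. By \eqref{eq:free}, the module $W=\dd\,\cO(Y-T)$ is free, with $W^G=\dd\,\cO(X-S)$.

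We first construct an isotropic complement to $W$. Let $\omega_1,\dots,\omega_a$ be a basis of $\ker V_X=W^G\cap\cQ^G$. Since $\cH_S=\cP^G\oplus\Lambda_S$, there are $\xi_1,\dots,\xi_a\in\cP^G$ with $\pr{\xi_s}{\omega_t}_S=\delta_{st}$. For $s\le a$, choose $e_s\in\cQ$ and $e'_s\in\cP$ with $\Tr e_s=\omega_s$ and $\Tr e'_s=\xi_s$. They are bases of free submodules $F\subset\cQ$ and $F'\subset\cP$. By \eqref{eq:trace} we have $\pr{\xi_s}{e_t}_T=\delta_{st}$. Thus $F'\cap F^\perp$ has no nonzero invariants, and $F$ and $F'$ are perfectly paired. It follows that
\[
\cQ=F\oplus\cQ_1,\qquad\text{where }\cQ_1=\cQ\cap F'^\perp,
\]
and that $\cC=F'\oplus\cQ_1$ is free and isotropic.

We claim that $\cH=W\oplus\cC$. By Lemma~\ref{lem:socle}, we may check this on invariants. An element of $W^G\cap\cC^G$ is orthogonal in $\cH_S$ to every $\omega_t$, so it lies in $\cQ_1$. It then lies in $\ker V_X\subset F$ as well, and is zero. The sum $W^G+\cC^G$ contains $W^G+\Lambda_S$, which is the orthogonal of $\ker V_X$ in $\cH_S$ by Lemma~\ref{lem:lagr}. It also contains the $\xi_s$, so it equals $\cH_S$. This proves the claim.

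Let $\gamma:\cH\to\cC$ be the projection along $W$. Identify $I$ with $F\oplus I_0$, so that $M=F\oplus M_T$, and write $v_F$ for the component in $F$ of $v\in I$. Define a $G$-invariant form on $I$ by
\[
b(v,v')=\pr{\gamma v-v_F}{v'} .
\]
Because $W$, $\cC$, $F$, and $I_0$ are isotropic,
\[
\pr{\gamma v}{v'}+\pr v{\gamma v'}=\pr v{v'}=\pr{v_F}{v'}+\pr v{v'_F}.
\]
Hence $b$ is symmetric. For $s,t\le a$ we have $\gamma\omega_s=0$, so $b(\Tr e_s,e_t)=-\pr{\omega_s}{e_t}=0$.

Suppose that $p=2$ and $r=0$, so that $T=\{P,\tau P\}$. Choose the $e_s$ and $e'_s$ in $\cH_P$. Then $F$ and $\cC$ have the shape described in Lemma~\ref{lem:nu}(iii), and $\nu_T$ vanishes on $F$, $\cC$, and $W$. Therefore
\[
0=\nu_T(\gamma e_s+e_s)=\pr{\gamma e_s}{\tau e_s}=b(e_s,\tau e_s).
\]
Thus $b$ is admissible in all cases.

Finally, let $v\in M$. We have $b(v,F)=0$ if and only if $\gamma v\in\cQ_1$. When this holds, the element
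\[
v-\gamma v=(v-v_F)+(v_F-\gamma v)\in M_T\oplus\cQ
\]
of $W$ lies in $\Lambda$ if and only if $b(v,M_T)=0$, by \eqref{eq:frame}. So $v\mapsto v-\gamma v$ maps $\rad(b|_M)$ to $W\cap\Lambda=\ker V_Y$. It is injective because $M\cap\cQ_1=0$. Any $\omega\in W\cap\Lambda$ lies in $M_T\oplus\cQ=M\oplus\cQ_1$. Writing $\omega=v+w$ accordingly, we get $\gamma v=-w\in\cQ_1$ and $\omega=v-\gamma v$. So the map is also surjective.
\end{proof}

\section{Producing Covers}\label{sec:covers}

Fix a type, and consider the curve with $G$-action
\[
\tY=C_{d_1}\sqcup\dots\sqcup C_{d_r}\sqcup(G\times\PP^1)\sqcup(G\times E)^{\sqcup a}.
\]
Let $T$ consist of the points at infinity and the origins of the elliptic curves. The frames of \S\ref{sec:local} give a frame $\cH_T=\cP\oplus\cQ$ with $\cP=\dd\,\cO(\tY-T)$. We identify $I$ with a submodule of $\cP$. For $s\le a$, the element $e_s$ is $\omega_E$ on one component of the $s$-th copy of $G\times E$, and the remaining $e_s$ come from Proposition~\ref{prop:frame}. With this identification $M_T=M$.

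\subsection{Gluing and Deforming}

A \emph{link} is a subset $\{P,P'\}$ of $\tY-T$ with either $P'=P$ or $P'\notin GP$. Choose finitely many links $\{P_\alpha,P'_\alpha\}$ whose $G$-translates are pairwise disjoint, and let $Z$ be the union of the translates. Then $P\mapsto P'$ extends to a $G$-equivariant involution of $Z$. Let $Y_0$ be the nodal curve obtained by identifying $P$ with $P'$ whenever these are distinct. Let $n_2$ be the number of $\alpha$ with $P_\alpha\ne P'_\alpha$.

Choose uniformizers $u_P$ at the points of $Z$, permuted by $G$. Attach a parameter $q_\alpha$ to each chosen link, and put $q_P=q_\alpha$ for $P\in GP_\alpha\cup GP'_\alpha$. Let $\tW=\dd\,\cO(\tY-T-Z)$. We say that a power series $\omega$ with coefficients in $\tW$ is \emph{glued} if its expansions $\sum_na_{P,n}u_P^n\,\dd u_P/u_P$ satisfy
\begin{equation}\label{eq:glue}
a_{P,-n}=-q_P^n\,a_{P',n}\qquad(P\in Z,\ n\ge1).
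\end{equation}

\begin{prop}\label{prop:plumb}
Suppose that $Y_0$ is connected and that the $q_\alpha$ are nonzero elements of $qA$, where $A=k\ps q$. Let $k'$ be an algebraic closure of $k\ls q$. There is a $G$-cover $Y\to X$ of smooth connected projective curves over $k'$, with breaks $d_1,\dots,d_r$ and $g_X=n_2-r$, such that
\[
\ker V_Y=k'\otimes_A\cK,\qquad \ker V_X=k'\otimes_A\cK_0 .
\]
Here $\cK$ is the module of glued elements of $\tW\ps q$ that are regular at $T$. The submodule $\cK_0\subset\cK^G$ consists of the elements whose expansion above each branch point $Q$ lies in $\Lambda_Q\ps q$.
\end{prop}

\begin{proof}
Put $A_i=A/q^i$. For $P\in Z$ write $u=u_P$ and $v=u_{P'}$, and consider the maps
\begin{align*}
A_i\ps{u,v}/(uv-q_P)&\to A_i\ls u\times A_i\ls v,& u&\mapsto(u,q_P/v),\ v\mapsto(q_P/u,v)&&(P\ne P'),\\
A_i\ps w&\to A_i\ls u,& w&\mapsto u+q_P/u&&(P=P').
\end{align*}
The sources and targets are $A_i$-flat, and the maps are injective modulo $q$. So they are injective with flat cokernels. Let $\cO_i$ be the sheaf on $Y_0$ of those functions on $(\tY-Z)\otimes A_i$ whose expansions lie in these subrings. It is the kernel of a map from the direct image of $\cO_{\tY-Z}\otimes A_i$ to the skyscraper sheaf formed by the cokernels. Modulo $q$ this map is surjective with kernel $\cO_{Y_0}$. Hence the $\cO_i$ are flat and compatible with reduction. They define a formal deformation of $Y_0$ with $G$-action, which is constant away from $Z$ and has the displayed sources as completed local rings.

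An ample line bundle on $Y_0$ lifts, since $H^2(Y_0,\cO)=0$. By Grothendieck's algebraization theorem \cite[\S5.4]{EGA}, the deformation and its $G$-action come from a flat projective curve $\cY$ over $A$. Let $Y=\cY_{k'}$ and $X=Y/G$. The curve $Y$ is smooth because all $q_P\ne0$, and connected because $h^0(Y_0,\cO)=1$. The fixed points on $Y_0$ are the points at infinity of the $C_{d_i}$, where the deformation is constant. So the fixed scheme of $\cY$ is the disjoint union of the schemes $\Spec A[u]/(u^{d_i+1})$, and $Y\to X$ has the stated ramification. We have $\chi(\cO_Y)=\chi(\cO_{\tY})-pn_2$. Applying Riemann--Hurwitz to $Y$ and to $\tY$ gives $1-g_X=(r+1)-n_2$.

At a node, the dualizing sheaf $\omega_{\cY/A}$ is generated by $\dd u/u=-\dd v/v$. Its completed stalk is topologically spanned by this generator together with $u^n\dd u/u$ and $v^n\dd v/v$ for $n\ge1$. At a point $P=P'$ it is generated by $\dd w=(u-q_P/u)\,\dd u/u$, and its completed stalk is topologically spanned by $(u^n-q_P^nu^{-n})\,\dd u/u$ for $n\ge1$. By the theorem on formal functions, $H^0(\cY,\omega_{\cY/A})$ consists of the elements of $\Omega^1(\tY-Z)\ps q$ whose expansions lie in these stalks. For a series with exact coefficients, that condition is \eqref{eq:glue}. Thus $\cK$ is the submodule of sections with exact coefficients.

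Now $H^0(Y,\Omega^1_Y)=k'\otimes_AH^0(\cY,\omega_{\cY/A})$. A differential on $Y$ is exact if and only if its expansion at one point, or equivalently at every point, has no terms $u^{pn}\dd u/u$. Apply this at the constant sections through the points of $\tY-Z$. The coefficients there are $A$-linear functionals on $H^0(\cY,\omega_{\cY/A})$, so $\ker V_Y=k'\otimes_A\cK$. Finally, an invariant regular differential on $Y$ is regular on $X$ exactly when its polar coefficients on $X$ vanish at the branch points. These conditions are also $A$-linear, which gives the formula for $\ker V_X$.
\end{proof}

\subsection{The Form Attached to a Deformation}

We now let the $q_\alpha$ be independent variables $\mathbf q$, and extend linear maps, pairings, and quadratic forms to power series. Everything in this subsection also holds after substituting elements of $qk\ps q$ for the $q_\alpha$, and the constructions commute with such substitutions.

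Write $\cH_Z=\cH_Z^-\oplus\Lambda_Z$, where $\cH_Z^-$ is spanned by the $u_P^{-n}\dd u_P/u_P$ with $n>0$ prime to $p$. Denote the two components of a differential by $\omega^-$ and $\omega^+$. Condition \eqref{eq:glue} reads $\omega^-=\Sigma\omega^+$, for an equivariant operator $\Sigma$ that vanishes modulo $(\mathbf q)$. In terms of the expansions of $\omega$ and $\omega'$,
\begin{equation}\label{eq:sigma}
\pr{\Sigma\omega^+}{\omega'}_Z=\sum_{P\in Z}\ \sum_{n>0,\ p\nmid n}\frac{q_P^n}{n}\,a_{P',n}\,a'_{P,n}.
\end{equation}
The contribution of each link is symmetric in $\omega$ and $\omega'$. Hence, for glued $\omega$ and $\omega'$ and each $P\in Z$,
\begin{equation}\label{eq:linkiso}
\pr\omega{\omega'}_{\{P,P'\}}=0.
\end{equation}

Since $\tY-T$ is affine, every $\xi\in\cH_Z^-$ is the polar part of an element of $\tW$, which is unique modulo $\cP$. There is thus a unique such element $\Gamma\xi$ whose expansion at $T$ lies in $\cQ$. The map $\Gamma$ is equivariant, and $\tW=\cP\oplus\Gamma\cH_Z^-$. For $v\in\cP\ps{\mathbf q}$, the differential $v+\Gamma\xi$ is glued exactly when
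\[
\xi=\Sigma v^++\Sigma(\Gamma\xi)^+ .
\]
Iteration shows that this equation has a unique solution $\xi(v)$. So the glued differentials are precisely the $\hat v=v+\Gamma\xi(v)$. Define
\[
\Psi(v,v')=\pr{v'}{\Gamma\xi(v)}_T .
\]
For $v\in\cP$ and $P\notin T$, write $v(P)$ for the value of $v/\dd u_P$ at $P$. When $p=2$, let $\phi\in\cP^G$ be $\dd(x^{d_i})$ on each $C_{d_i}$ and zero on the other components.

\begin{lem}\label{lem:psi}
The form $\Psi$ is $G$-invariant and symmetric, and has the following properties.
\begin{enumerate}
\item For $v,v'\in\cP$, we have $\Psi(v,v')\equiv\sum_{P\in Z}q_P\,v(P')v'(P)\pmod{(\mathbf q)^2}$.
\item The differential $\hat v$ is regular at $T$ if and only if $v\in M\ps{\mathbf q}$ and $\Psi(v,M)=0$.
\item If $p=2$, then $\Psi(v,\tau v)=\Psi(v,\phi)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Invariance is clear. The residue theorem and \eqref{eq:linkiso} give $\pr{\hat v}{\hat v'}_T=0$. Since $\cP$ and $\cQ$ are isotropic, this says that $\Psi(v',v)=\Psi(v,v')$. The residue theorem also gives $\Psi(v,v')=\pr{\xi(v)}{v'}_Z$, so (i) follows from \eqref{eq:sigma}. Part (ii) is \eqref{eq:frame}.

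For (iii), Lemma~\ref{lem:nu}(iii) and \eqref{eq:linkiso} give $\nu_Z(\hat v)=\sum_\alpha\pr{\hat v}{\tau\hat v}_{\{P_\alpha,P'_\alpha\}}=0$. Then Lemma~\ref{lem:nu}(ii), applied to $T\cup Z$ and to $T$, gives $\nu_T(\hat v)=\nu_T(v)=0$. On $\cQ$ we have $\nu_T=\pr\phi\cdot^2$, by parts (iii) and (iv) of that lemma. Its part (i) now yields
\[
0=\nu_T(v+\Gamma\xi(v))=\Psi(v,\phi)^2+\Psi(v,\tau v).\qedhere
\]
\end{proof}

\subsection{Prescribing the Form}

If $p=2$ and $r>0$, choose $e_0\in\cP$ with $\Tr e_0=\phi$ and put $I'=I\oplus Re_0$. This sum is direct and free by Lemma~\ref{lem:socle}, since $\ell_d(d)=0$. In all other cases put $I'=I$. The $ge_s$ form a $k$-basis of $I'$. An invariant symmetric form is determined by its values on the $G$-orbits of unordered pairs of basis elements, repetitions allowed. All these orbits are free, except those of the pairs $\{e_s,\tau e_s\}$ when $p=2$. Let $D$ be the number of free orbits, and call the values on them the \emph{coordinates} of the form. Counting pairs gives
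\begin{equation}\label{eq:D}
2D\le p(a+m+1)^2+(a+m+1).
\end{equation}

Let $\ev_P$ be the functional $v\mapsto v(P)$ on $I'$. To a link attach the symmetric form
\[
\beta=\ev_P\otimes\ev_{P'}+\ev_{P'}\otimes\ev_P\quad(P\ne P'),\qquad\beta=\ev_P\otimes\ev_P\quad(P=P').
\]
The \emph{vector} of the link is the element of $k^D$ given by the coordinates of $\sum_{g\in G}g^*\beta$. A change of uniformizers only rescales it. By Lemma~\ref{lem:psi}(i), the vector of the $\alpha$-th link is the coefficient of $q_\alpha$ in the coordinates of $\Psi|_{I'}$.

\begin{lem}\label{lem:span}
The vectors of the links that avoid a given finite subset of $\tY$ span $k^D$.
\end{lem}

\begin{proof}
The $\ev_P$ with $P$ outside any finite set span the dual of $I'$. Varying first $P'$ and then $P$, we see that the span of the forms $\beta$ contains $\lambda\otimes\mu+\mu\otimes\lambda$ for all functionals $\lambda,\mu$. It also contains $\ev_P\otimes\ev_P$ for a basis of evaluations. So it contains every symmetric form. Take the symmetric form that is $1$ on one unordered pair of basis elements and $0$ on the others. If the pair has a free orbit, then the coordinates of the sum of its translates form the corresponding standard basis vector of $k^D$.
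\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(ii)]
We choose links one at a time, each avoiding the translates of the earlier ones. By Lemma~\ref{lem:span}, we can choose two sets of $D$ links such that the vectors of each set form a basis of $k^D$. Add $r+a$ links joining each $C_{d_i}$ and each $G\times E$ to $G\times\PP^1$, and one joining $\{1\}\times\PP^1$ to $\{\tau\}\times\PP^1$. Then $Y_0$ is connected, and \eqref{eq:D} gives
\[
n_2-r\le2D+a+1\le p(a+m+2)^2.
\]
Add further links with two points until $n_2-r=g$.

We seek $q_\alpha$ for which the coordinates of $\Psi$ on $I$ are those of $q^2b$. If $e_0$ is present, we prescribe the remaining coordinates by
\[
\Psi(e_s,e_0)=q\,b(e_s,\tau e_s)^{1/2},\qquad\Psi(e_s,\tau e_0)=\Psi(e_0,e_0)=0\qquad(s\ge1).
\]
Substitute $q_\alpha=q\lambda_\alpha$ in these $D$ equations, and divide by $q$. Modulo $q$ we obtain an inhomogeneous linear system in the $\lambda_\alpha$, whose columns are the vectors of the links. It has rank $D$, even after any one column is removed. So it is solvable, and no $\lambda_\alpha$ is constant on its space of solutions. As $k$ is infinite, there is a solution with all $\lambda_\alpha\ne0$. Hensel's lemma lifts it to a solution in $k\ps q$.

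For this solution $\Psi|_I=q^2b$. Indeed, the only values not yet checked are $\Psi(e_s,\tau e_s)$ for $p=2$, and these equal $\Psi(e_s,\phi)^2$ by Lemma~\ref{lem:psi}(iii). If $r>0$, this is $q^2b(e_s,\tau e_s)$ by construction. If $r=0$, then $\phi=0$, and $b(e_s,\tau e_s)=0$ by admissibility.

Let $Y\to X$ be the cover of Proposition~\ref{prop:plumb}. By Lemma~\ref{lem:psi}(ii), the map $v\mapsto\hat v$ identifies $\rad(b|_M)\ps q$ with $\cK$. Above a branch point $Q$ we have $\cQ^G=\Lambda_Q$. So $\hat v\in\cK$ lies in $\cK_0$ exactly when $v$ is invariant and vanishes on every $C_{d_i}$, that is, when $v$ is a combination of $\Tr e_1,\dots,\Tr e_a$. These $a$ elements all lie in $\rad(b|_M)$. They are orthogonal to $Re_t$ for $t\le a$ by admissibility, and to the other summands of $M$ because those are killed by $\Tr$. Hence $a_X=a$, and we have the required cover over $k'$.

To pass to $k$, spread out the cover and its ramified points over an integral $k$-variety. After shrinking the base, all fibres are smooth and connected, with the same genera and breaks. We may also assume that the relative Cartier operators on the two Hodge bundles have constant rank, and that every power of $N$ has constant rank on the kernel for $Y$. The fibre over any $k$-point then has the required properties.
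\end{proof}

\section{Bounds}\label{sec:bounds}

\subsection{Hermitian Matrices}

Let $x\mapsto\bar x$ be the involution of $R$ induced by $g\mapsto g^{-1}$, and let $\iota:R\to k$ extract the coefficient of the identity. The invariant symmetric forms on $I$ are the forms $b(v,w)=\iota(\bar v^{\,t}Hw)$ with $H$ Hermitian. The condition $b(\Tr e_s,e_t)=0$ says that $H_{st}\in NR$. We have $M=\Delta I$ for $\Delta=\operatorname{diag}(N^{c_s})$. Put $\Phi=\bar\Delta H\Delta$, and let $\rk\Phi$ be the $k$-dimension of the image of $\Phi$ on $I$. Since the pairing $\iota(xy)$ on $R$ is perfect,
\begin{equation}\label{eq:corank}
\dim\rad(b|_M)=pa+U-\rk\Phi .
\end{equation}
The matrices $\Phi$ coming from admissible forms are exactly the Hermitian matrices with
\begin{equation}\label{eq:shape}
\Phi_{st}\in N^{\max\{1,\,c_s+c_t\}}R,
\end{equation}
where for $p=2$ and $r=0$ the diagonal must also vanish.

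\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:structure}, it suffices to find the values of \eqref{eq:corank}.

Suppose that $p=2$. Then $m=U$, and $\Phi$ is $N$ times a symmetric matrix over $k$ of size $a+U$ whose lower right $U\times U$ block is zero. If $r>0$ there is no other condition. The rank is at most $a+\min\{a,U\}$, and direct sums of $1\times1$ blocks and antidiagonal $2\times2$ blocks give every rank up to that bound. If $r=0$, the matrix is an arbitrary alternating matrix of size $a$, so its rank is any even integer in $[0,a]$. This proves (ii) and (iii).

Now let $p$ be odd, so that $\bar N=-N$. Lift $\Phi$ to a Hermitian matrix over $k\ps N$ by representing its entries by polynomials of degree less than $p$. We continue to write $\rk$ for the rank modulo $N^p$. We claim that any Hermitian matrix $\Phi$ over $k\ps N$ has a principal submatrix $\Phi_J$ with
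\begin{equation}\label{eq:minor}
\rk\Phi=p\,\#J-\ord_N\det\Phi_J .
\end{equation}
Let $\mu$ be the least order of an entry. If $\mu\ge p$, take $J=\emptyset$. Otherwise there is a set $J_0$ such that $N^{-\mu}\Phi_{J_0}$ is invertible: use a diagonal entry of order $\mu$ if there is one, and the two indices of an off-diagonal entry of order $\mu$ if not. Row and column operations turn $\Phi$ into the direct sum of $\Phi_{J_0}$ and its Schur complement $\Phi'$, which is Hermitian over $k\ps N$. Since $\det\Phi_{J_0\cup J'}=\det\Phi_{J_0}\det\Phi'_{J'}$, the claim follows by induction on the size.

Suppose that $J$ contains $i_0$ indices at most $a$ and $i_1$ indices greater than $a$. Every permutation of $J$ sends at least $i_0-i_1$ indices of the first kind to indices of the first kind. So \eqref{eq:shape} gives
\[
\ord_N\det\Phi_J\ \ge\ 2\sum_{s\in J}c_s+(i_0-i_1)^+\ \ge\ 2\sum_{s\le i_1}(p-\ell_s)+(i_0-i_1)^+ .
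\]
The determinant is fixed by the involution, so its order is even. Put $j=i_1+a-i_0\ge i_1$. By \eqref{eq:minor}, the integer $pa+U-\rk\Phi$ exceeds
\[
U+pj-2\sum_{s\le i_1}\ell_s+2\Big\lceil\frac{(a-j)^+}2\Big\rceil=L_j+2\sum_{i_1<s\le j}\ell_s
\]
by a nonnegative even integer. This proves one inclusion in (i).

For the other, let $\delta_j$ be $1$ if $a-j$ is positive and odd, and $0$ otherwise. From \eqref{eq:Lj},
\begin{equation}\label{eq:diff}
L_{j+1}-L_j=p-2\ell_{j+1}-2\delta_j .
\end{equation}
In particular $L_{j+2}\equiv L_j\pmod2$, and $L_{j+2}\ge L_j$ for $j\ge\kappa$. So it suffices to treat $j\le\kappa+1$. We must realize every rank $\rho$ with $0\le\rho\le pa+U-L_j$ and $\rho\equiv a+j\pmod2$. If $j=m+1$, add a dummy index with $c_{a+j}=p$; by \eqref{eq:shape} its row and column are zero.

Divide $\{1,\dots,a+j\}$ into pairs and at most one singleton, in such a way that $\min\{a,j\}$ of the pairs join an index at most $a$ to an index greater than $a$. If $j>a$ and there is a singleton, take it to be $\{a+1\}$. We use matrices that are block diagonal for this partition. On a pair $\{s,t\}$, antidiagonal blocks with entries $N^i$ and $(-N)^i$ give the rank $0$ and every positive even rank up to
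\[
2\big(p-\max\{1,c_s+c_t\}\big).
\]
On a singleton $\{s\}$, the entries $N^{2i}$ give every positive odd rank up to
\[
p-2\max\{1,c_s\}.
\]
The sum of these upper limits over all blocks is $pa+U-L_j$. So every required $\rho$ occurs, provided that the limit for the singleton is positive. This is clear if $s\le a$ or $\kappa\ge1$. In the remaining case $a<j\le1$, so the singleton is the only block, and its limit is at least $\rho\ge1$.
\end{proof}

\subsection{Explicit Bounds}\label{sec:explicit}

For odd $p$, formula \eqref{eq:diff} shows that $L_0>L_1>\dots>L_\kappa$. As $L_{j+2}\ge L_j$ for $j\ge\kappa$, the least $L_j$ of each parity occurs with $|j-\kappa|\le1$.

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
The zero form is admissible, so $pa+U\in\cA$. For odd $p$, the least element of $\cA$ is therefore $\min\{L_\kappa,L_{\kappa+1}\}$. We have $L_\kappa=L+(a-\kappa)^++\delta_\kappa$. By \eqref{eq:diff}, $L_{\kappa+1}<L_\kappa$ exactly when $\delta_\kappa=1$ and $\ell_{\kappa+1}=(p-1)/2$, and then $L_{\kappa+1}=L_\kappa-1$. For $p=2$ we have $L=U=\kappa$, and the result is immediate from Theorem~\ref{thm:main}.
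\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
The case $p=2$ is immediate, so let $p$ be odd. Since $(a-\kappa)^++\epsilon\le2a$, and $L\le U$ with equality exactly when $\kappa=0$, the bounds of Corollary~\ref{cor:bounds} coincide exactly when $a=\kappa=0$.

Fix a break $d$, and put $h=h_d(1)$ and $n_0=\lfloor(p-1)d/2p\rfloor$. By \eqref{eq:ell}, this break contributes nothing to $\kappa$ if and only if the residues of $h,2h,\dots,n_0h$ modulo $p$ all lie in $[0,(p-1)/2]$. Adding $h$ one step at a time shows that this is equivalent to $n_0h\le(p-1)/2$. That inequality holds if $d\mid p-1$, since then $h=(p-1)/d$. It also holds if $(p,d)=(3,5)$.

Conversely, suppose that it holds and that $d\nmid p-1$. Then $d\ge3$, so $n_0\ge1$ and $2h\le p-1$. Also $hd=cp-1$ with $c\ge2$. From $n_0\ge(p-1)(d-2)/2p$ we get $h(d-2)\le p$, so $cp-1\le p+2h\le2p-1$. Hence $c=2$ and $2h=p-1$. Thus $(p-1)d=4p-2$, which forces $(p,d)=(3,5)$.
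\end{proof}

We finish by justifying \eqref{eq:BC}. Let $\tau_p(d,i)$ count the positive integers $n\le id/p$ such that $-n\equiv hd\pmod p$ for some $0<h\le p-1-i$. In \cite[Theorem 6.26]{BC}, a branch point with break $d$ contributes
\[
\sum_{i=1}^{p-1}\Big(\Big\lfloor\frac{id}p\Big\rfloor-\Big\lfloor\frac{id}{p^2}\Big\rfloor-\tau_p(d,i)\Big)
\qquad\text{and}\qquad
B_j=\sum_{i=j}^{p-1}\Big(\Big\lfloor\frac{id}p\Big\rfloor-\Big\lfloor\frac{id}p-\frac{(p-1)jd}{p^2}\Big\rfloor\Big)
\]
to the upper bound and to the $j$-th lower bound respectively, where $1\le j\le p-1$.

\begin{lem}\label{lem:compare}
The first sum equals $\sum_n\ell_d(n)$, and $B_j=\sum_n\min\{\ell_d(n),\,p-\ell_d(n),\,j,\,p-j\}$. In particular, the upper bound of \cite{BC} is $pa_X+U$, and the best of its lower bounds is $L$.
\end{lem}

\begin{proof}
Let $\mu_j=\#\{n:\ell_d(n)\ge j\}$. This counts the $n<(p-j)d/p$ with $h_d(n)\ge j$. The $i$-th term of the first sum is therefore $\mu_{p-i}$, which proves the first claim.

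Put $\varphi(i)=\lfloor id/p^2\rfloor$. Counting $n$ in each class $id$ modulo $p$ gives the first formula below. The second follows from it, using $\varphi(i)+\varphi(p^2-i)=d-1$ for $0<i<p^2$:
\[
\mu_j=\sum_{i=1}^{p-j}\varphi(pi)-\sum_{i=0}^{p-1-j}\varphi(pi+j),\qquad
\mu_{p-j}=\sum_{i=p-j}^{p-1}\big(\varphi(pi+j)-\varphi(pi)\big).
\]
Also $B_j=\sum_{i=j}^{p-1}\varphi(pi)-\sum_{i=0}^{p-1-j}\varphi(pi+j)$, so $B_1=\mu_1$. Hermite's identity gives $\sum_{i=0}^{p-1}\varphi(pi+j)=\varphi(pj)+\sum_{i=1}^{p-1}\varphi(pi)$. Hence, for $j\le p-2$,
\[
B_j-\mu_{p-j}=\sum_{i=j+1}^{p-1}\varphi(pi)-\sum_{i=1}^{p-1-j}\varphi(pi)=B_{j+1}-\mu_{j+1}.
\]
By induction, $B_j=\sum_{i\le j}\mu_i-\sum_{i>p-j}\mu_i$. An integer $n$ with $\ell_d(n)=\ell$ contributes $\min\{\ell,j\}-(\ell+j-p)^+=\min\{\ell,p-\ell,j,p-j\}$ to this sum.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Ordinary Base Curves}

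\begin{example}
Let $p\equiv2\pmod3$ be odd, and consider the type $(0;3)$. Then $(\ell_1,\ell_2)=(\frac{2p-1}3,\frac{p-2}3)$, so $U=L_0=p-1$, $L_1=\frac{2p-1}3$, and $L_2=p+1$. The set $\cA$ consists of $p-1$ and the odd integers from $\frac{2p-1}{3}$ to $p-2$. For large $p$, about half of the integers allowed by \eqref{eq:BC} never occur.
\end{example}

\subsection{Non-Ordinary Base Curves}

\begin{example}
Let $p=7$, and consider the type $(a;6)$. The $\ell_s$ are $3,2,2,1,1$, so $L=U=9$ and $\kappa=0$. We find that $\cA$ consists of all integers from $9+a$ to $9+7a$. For the supersingular curve $y^2=x^3-x$, an exhaustive search over $\FF_7$ reported in \cite[\S7]{BC} found only the values $10,11,12,14$. Corollary~\ref{cor:bounds} explains why the lower bound $9$ was never reached. The values $13$, $15$, and $16$ do occur for suitable base curves with $a$-number one.
\end{example}

\begin{example}
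Let $p=13$, and consider the type $(a;7)$. The $\ell_s$ are $11,9,7,5,3,1$, so $L=21$, $U=36$, and $\kappa=3$. The following table describes $\cA$.
\[
\begin{array}{c|ccccccc}
a&0&1&2&3&4&5&6\\\hline
\text{least value}&21&21&21&21&23&23&25\\
\text{greatest value}&36&49&62&75&88&101&114\\
\text{values omitted in between}&-&-&-&22&-&24&-
\end{array}
\]
\end{example}

\begin{example}
Let $p$ be odd and $r=0$. Then $\cA$ consists of the even integers in $[a,pa]$ and the odd integers in $[p+a-1,pa]$. In particular, the parity restriction of \cite{CU1} holds without any hypothesis on $J_X[p]$, and throughout the range $a_Y<p+a_X-1$.
\end{example}

\begin{example}\label{ex:small}
Let $p=2$, and consider the type $(1;1)$, for which $\cA=\{1,2\}$. If $g_X=1$, then $Y$ has genus two. It is then also a double cover of $\PP^1$, with breaks $(5)$, $(3,1)$, or $(1,1,1)$, so $a_Y\le1$. Thus the condition on the genus in Theorem~\ref{thm:main} cannot simply be dropped.
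\end{example}

\end{document}
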